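\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\KH}{\mathcal{KH}}
\newcommand{\shfL}{\mathscr{L}}
\newcommand{\opk}{\mathrm{op}K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PExp}{PExp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
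\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Perfect complexes and operational $K$-theory]{Perfect complexes and the operational $K$-theory of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Payne proved that, on a complete toric threefold over an algebraically closed field, every operational $K$-theory class comes from a perfect complex.  We find the optimal form of this theorem in every dimension.  The least positive integer that multiplies all operational classes on all complete toric $n$-folds into classes of perfect complexes is $\lfloor (n-1)/2\rfloor!$, with the powers of the characteristic removed.  In particular, their theorem holds exactly for $n\leq 4$, or for $n\leq 6$ in characteristic two.

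Furthermore, the same integer is optimal for realizing piecewise exponential functions by equivariant perfect complexes.  Both bounds are attained on projective varieties, and both hold over an arbitrary field up to a factor of four.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a complete variety $X$ over a field $k$, the Euler characteristic of a derived tensor product pairs the Grothendieck group $K^\circ(X)$ of perfect complexes with the Grothendieck group $K_\circ(X)$ of coherent sheaves.  When $X$ is toric, Anderson and Payne identified $\Hom(K_\circ(X),\ZZ)$ with the operational $K$-theory ring $\opk^\circ(X)$ \cite[Theorem~1.3]{ap}.  They then proved that the group
\[
  C(X)=\coker\big(K^\circ(X)\to \Hom(K_\circ(X),\ZZ)\big)
\]
vanishes for every complete toric threefold over an algebraically closed field \cite[Theorem~1.4]{ap}.  Their argument rests on the agreement of homotopy $K$-theory and operational $K$-theory for toric surfaces.  This agreement fails for threefolds, so the induction cannot be continued.

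Since then, Shah has described $\opk^\circ(X)$ combinatorially, as a ring of Grothendieck weights \cite{shah}, and Anderson, Gonzales, and Payne have used the vanishing of $C(X)$ for threefolds in comparing equivariant and ordinary $K$-theory \cite{anderson,agp}.  We know of no published result on the size of $C(X)$ for general complete toric varieties of higher dimension.

In this paper, we determine exactly how large the exponent of $C(X)$ can be.  For $n\geq 1$, set
\[
  e_n=\text{ the largest divisor of }\Big\lfloor \frac{n-1}{2}\Big\rfloor!\ \text{ that is invertible in } k .
\]

\begin{theorem}\label{t:upper}
For any complete $n$-dimensional toric variety $X$ over an algebraically closed field, the group $C(X)$ is annihilated by $e_n$.
\end{theorem}

\begin{theorem}\label{t:lower}
Over any field, and for all positive integers $n$ and $r$, there is a projective $n$-dimensional toric variety $X$ such that $C(X)$ surjects onto $(\ZZ/e_n)^r$.
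\end{theorem}

\noindent Over an algebraically closed field this surjection splits, by Theorem~\ref{t:upper}.  The two theorems therefore have the following consequence.

\begin{corollary}\label{c:range}
Let $k$ be algebraically closed.  A finite abelian group embeds in $C(X)$ for some complete toric $n$-fold $X$ if and only if it is annihilated by $e_n$.  In particular, $K^\circ(X)\to\Hom(K_\circ(X),\ZZ)$ is surjective for all complete toric $n$-folds if and only if $n\leq 4$, or $n\leq 6$ and $k$ has characteristic two.
\end{corollary}

\subsection*{Piecewise exponential functions}
Let $X$ be any toric variety, with dense torus $T$ and fan $\Delta$.  By \cite[Theorem~1.6]{ap}, the ring $\opk_T^\circ(X)$ is the ring $\PExp(\Delta)$ of integral piecewise exponential functions, that is, of compatible families of virtual representations of the stabilizers of the orbits.  The image of $K_T^\circ(X)$ in this ring is left open there.  We write
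\[
  C_T(X)=\coker\big(K_T^\circ(X)\to\PExp(\Delta)\big).
\]

\begin{theorem}\label{t:equivariant}
For any $n$-dimensional toric variety $X$ over an algebraically closed field, complete or not, $C_T(X)$ is annihilated by $e_n$.  Over any field, the variety in Theorem~\ref{t:lower} can be chosen so that $C_T(X)$ also surjects onto $(\ZZ/e_n)^r$.
\end{theorem}

The hypothesis on the field can matter only at the prime two.

\begin{theorem}\label{t:fields}
Let $X$ be an $n$-dimensional toric variety over an arbitrary field.  Then $4e_n$ annihilates $C_T(X)$, and it annihilates $C(X)$ if $X$ is complete.
\end{theorem}

\noindent Thus the optimal exponent over any field is $e_n$, $2e_n$, or $4e_n$.  We do not decide among these when $k$ is not algebraically closed.

\subsection*{The skeleton of a fan}
Our proofs go through an exact description of the classes that come from perfect complexes.  Let $M$ be the character lattice of $T$, with dual lattice $N$.  For a rational cone $\sigma\subseteq N_\RR$, set $M(\sigma)=M\cap\sigma^\perp$, and let $A_\sigma$ be the compact torus $\sigma^\perp/M(\sigma)\subseteq M_\RR/M$.  Choose a polytope $P\subset N_\RR$ with the origin in its interior.

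\begin{definition}
The \define{skeleton} of a complete fan $\Delta$ is the pair
\[
  \Lambda=\bigcup_{\sigma\in\Delta}(\sigma\cap P)\times A_\sigma,\qquad
  Y=\bigcup_{\sigma\in\Delta}(\sigma\cap \partial P)\times A_\sigma .
\]
\end{definition}

\noindent These are compact polyhedra of dimensions $n$ and $n-1$, and up to homeomorphism the pair does not depend on $P$.  Let $p$ be the characteristic of $k$ if it is positive, and let $p=1$ otherwise.

\begin{theorem}\label{t:image}
For any complete $n$-dimensional toric variety $X$ over an algebraically closed field, there is an isomorphism $\opk^\circ(X)\cong H_n(\Lambda,Y)$ under which a class $z$ comes from a perfect complex if and only if
\[
  \langle \ch(\xi),z\rangle\in\ZZ[1/p]
\]
for every class $\xi$ in the topological $K$-group $KU^n(\Lambda,Y)$.
\end{theorem}

The factorial in Theorem~\ref{t:upper} is the denominator of the Chern character on the $(n-1)$-dimensional space $Y$.  To see that nothing smaller will do, we construct projective fans of dimension $2m+1$ for which the hyperplane class on $\CC\PP^m$ is pulled back from $Y$ along a map $\CC\PP^m\to Y$.  The essential point is that no dimensions are wasted: $Y$ has the same dimension as $\CC\PP^m$.

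Several ingredients come from earlier work.  Up to sign and truncation, $\Lambda$ is the conical Lagrangian of Fang, Liu, Treumann, and Zaslow \cite{fltz}, taken modulo $M$.  The splitting in Lemma~\ref{l:retract} is that of Corti\~nas, Haesemeyer, Walker, and Weibel \cite[Proposition~5.6]{chww}, and the equivariant affine computation is due to Au, Huang, and Walker \cite{ahw}.  For related Mayer-Vietoris arguments in topological $K$-theory, see \cite{holm-williams}.  Haesemeyer and Weibel have expressed the $K$-theory of coherent sheaves on a toric variety as the smash product of the $K$-theory of $k$ with a spectrum depending only on the fan \cite[Theorem~2.6]{hw}, and Section~\ref{s:skeleton} gives a contravariant counterpart.  The use of generalized cohomology to obstruct the realization of cycles goes back to Thom \cite{thom} and to Atiyah and Hirzebruch \cite{ah}.

\medskip

We end the introduction with two examples.

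\begin{example}
For $X=\PP^1$, the space $\Lambda$ is a circle attached to the midpoint of an interval, and $Y$ consists of the two endpoints.  So $\Lambda/Y$ is a wedge of two circles, and $H_1(\Lambda,Y)=\ZZ^2=K^\circ(\PP^1)$.
\end{example}

\begin{example}
Over $\CC$, the optimal exponent is $2$ in dimensions five and six, $6$ in dimensions seven and eight, and $24$ in dimensions nine and ten.  A prime $\ell$ first divides the order of some $C(X)$ in dimension $2\ell+1$.  The first case is a projective toric fivefold, built from a triangulation of $\CC\PP^2$.  It carries a piecewise exponential function whose operational class is not that of a virtual vector bundle, even after forgetting the torus action.
\end{example}

\section{Background on $K$-theory spectra}\label{s:background}

Toric varieties are normal, of positive dimension, and have split tori.  We write $U_\sigma$ and $O_\sigma$ for the affine open set and the orbit corresponding to $\sigma$, and $M_\sigma=M/M(\sigma)$ for the character group of the stabilizer of $O_\sigma$.  Thus $\PExp(\Delta)=\varprojlim_{\sigma}\ZZ[M_\sigma]$.  Homology has integer coefficients unless others are specified.

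\subsection{Liftable classes}
Let $\KK(X)$ and $\KK_T(X)$ be the nonconnective $K$-theory spectra of perfect complexes and of equivariant perfect complexes.  The spectrum $\KK(k)$ is connective, with $\pi_0=\ZZ$, so it maps to the Eilenberg-MacLane spectrum $H\ZZ$.  For a pointed CW complex $W$, we call a class in $\tilde H_n(W)$ \define{liftable} if it lies in the image of
\[
  \pi_n(\KK(k)\wedge W)\to \tilde H_n(W).
\]
The same term applies to the homology of a pair.  Liftability is preserved by continuous maps, by the suspension isomorphism and its inverse, and by extension of $k$.  Classes coming from the stable homotopy group $\pi_n^s(W)$ are liftable, so when $W$ is finite the liftable classes form a subgroup of finite index.

\subsection{Algebraically closed fields}\label{ss:suslin}
Suppose $k$ is algebraically closed.  For $i>0$ the group $\pi_i\KK(k)$ is divisible, and multiplication by $p$ on it is bijective \cite[\S VI.1]{weibel}.  For each prime $\ell\neq p$, Suslin's theorems give an equivalence $\KK(k)^\wedge_\ell\simeq ku^\wedge_\ell$, preserving units, where $ku$ is connective complex $K$-theory \cite{suslin1,suslin2}.

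\subsection{Chern characters}
For a finite complex $W$, the Chern character of a class $\xi\in KU^d(W)$ has a component in each $H^{d+2j}(W;\QQ)$.  In the pairing $\langle\ch(\xi),z\rangle$ with a class $z\in H_d(W)$, only the component of degree $d$ is used.  By the universal coefficient theorem for $K$-theory \cite{yosimura}, the map
\begin{equation}\label{e.uct}
  \tilde{KU}_d(W)\to\Hom(\tilde{KU}{}^d(W),\ZZ)
\end{equation}
is surjective with finite kernel.  We also recall a classical bound on denominators.

\begin{lemma}\label{l:denominator}
For any $\eta\in KU^d(W)$ and $y\in H_d(W)$, the number $\lfloor d/2\rfloor!\,\langle\ch(\eta),y\rangle$ is an integer.
\end{lemma}

\begin{proof}
If $d=2m$, then $m!\ch_m$ is an integer polynomial in the rank and the Chern classes.  If $d=2m+1$, regard $\eta$ as a virtual bundle on the suspension $\Sigma W_+$.  Products of classes of positive degree vanish there, so Newton's formula gives $\ch_{m+1}=(-1)^m c_{m+1}/m!$.
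\end{proof}

\subsection{Diagrams on a complete fan}
Let $\Delta$ be a complete fan of dimension $n$, and orient $N_\RR$.  A \define{diagram} $E$ on $\Delta$ is a contravariant functor from the poset $\Delta$ to spectra.  Write $\sigma^+=(\sigma\cap P)/(\sigma\cap\partial P)$, so that $0^+=S^0$, and let $\Gamma(E)$ be the homotopy coend of the spectra $\sigma^+\wedge E_\sigma$.  For a constant diagram with value $F$, this is $(P/\partial P)\wedge F=\Sigma^nF$.  The projections $\holim E\to E_\sigma$ therefore glue to a natural map
\begin{equation}\label{e.total}
  \Sigma^n\holim E\to\Gamma(E).
\end{equation}
The following is a version of H\"uttemann's theorem on total cofibers \cite{huttemann}.

\begin{lemma}\label{l:total}
The map \eqref{e.total} is an equivalence.
\end{lemma}

\begin{proof}
For a cone $\tau$ and a spectrum $F$, let $F^\tau$ be the diagram that is constant with value $F$ on the cones containing $\tau$, and zero elsewhere.  Every diagram is built from these by finitely many fiber and cofiber sequences, and both sides of \eqref{e.total} are exact functors, so we may assume $E=F^\tau$.  This diagram is a right Kan extension from the single object $\tau$, so its homotopy limit is $F$.

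Let $U$ be the set of interior points of $P$ that lie in the relative interior of a cone containing $\tau$.  Then \eqref{e.total} is the smash product of $F$ with the collapse map from $P/\partial P$ to the one-point compactification of $U$.  Since $\Delta$ is complete, $U$ is open, and it is star-shaped about any of its points in $\tau$.  So the collapse is a map of degree one between $n$-spheres.
\end{proof}

\section{Operational $K$-theory as homology of the skeleton}\label{s:skeleton}

In this section the field $k$ is arbitrary.  Let $\tilde A_\sigma=M+\sigma^\perp$ be the preimage of $A_\sigma$ in $M_\RR$.  Its components are contractible, and are indexed by $M_\sigma$.  If $\sigma'\subseteq\sigma$, then $A_\sigma\subseteq A_{\sigma'}$ and $\tilde A_\sigma\subseteq\tilde A_{\sigma'}$.

\begin{lemma}\label{l:retract}
For any toric variety $X=X(\Delta)$, there are maps
\[
  \KK(X)\to\holim_{\sigma\in\Delta}\,\KK(k)\wedge A_{\sigma+}
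  \quad\text{and}\quad
  \KK_T(X)\to\holim_{\sigma\in\Delta}\,\KK(k)\wedge \tilde A_{\sigma+}
\]
that admit sections and are compatible with subdivision of $\Delta$.  The first is an equivalence when $X$ is smooth.  The map $K_T^\circ(X)\to\ZZ[M_\sigma]$ induced by the second is restriction to $O_\sigma$.
\end{lemma}

\begin{proof}
The characters in $M(\sigma)$ are units on $U_\sigma$, so they act by automorphisms of the trivial line bundle.  Since $A_\sigma$ is a classifying space for $M(\sigma)$, this gives the first of two maps of $\KK(k)$-modules
\begin{equation}\label{e.local}
  \KK(k)\wedge A_{\sigma+}\to\KK(U_\sigma)\to\KH(U_\sigma),
\end{equation}
both natural for all inclusions of cones.  Here $\KH(U)$ is homotopy $K$-theory, the realization of the simplicial spectrum $j\mapsto\KK(U\times\AA^j)$.  A one-parameter subgroup in the relative interior of $\sigma$ gives an equivariant $\AA^1$-homotopy from the identity of $U_\sigma$ to its retraction onto $O_\sigma$.  Hence $\KH(U_\sigma)\simeq\KH(O_\sigma)\simeq\KK(O_\sigma)$.  The composite \eqref{e.local} is thereby identified with the assembly map for the Laurent polynomial ring $k[M(\sigma)]$, which is an equivalence by the fundamental theorem of $K$-theory \cite[\S V.6]{weibel}.

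By Zariski descent \cite{tt}, we have $\KK(X)\simeq\holim\KK(U_\sigma)$.  Taking homotopy limits in \eqref{e.local} gives the first map and its section.  When $X$ is smooth, $\KK(U_\sigma)\to\KH(U_\sigma)$ is an equivalence for all $\sigma$.

The equivariant argument is the same.  The space $\tilde A_\sigma$ classifies the groupoid of the translation action of $M(\sigma)$ on $M$.  This groupoid maps to the groupoid of equivariant line bundles on $U_\sigma$, by sending $u\in M$ to the trivial bundle with character $u$.  Define $\KH_T$ as above, with $T$ acting trivially on $\AA^j$.  Then
\[
  \KH_T(U_\sigma)\simeq\KK_T(O_\sigma)\simeq\textstyle\bigvee_{M_\sigma}\KK(k),
\]
so the analogue of \eqref{e.local} is again an equivalence.  Zariski descent holds for the $K$-theory of the stack $[X/T]$, because it has affine diagonal and diagonalizable stabilizers \cite[\S\S3--4]{hk}.
\end{proof}

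Now suppose $\Delta$ is complete, and let $(\tilde\Lambda,\tilde Y)$ be the covering of $(\Lambda,Y)$ obtained by using $\tilde A_\sigma$ in place of $A_\sigma$.  Scaling the first coordinate retracts $\Lambda$ onto the torus $A_0=M_\RR/M$, and shows that $\tilde\Lambda$ is contractible.  The coend of the spaces $\sigma^+\wedge A_{\sigma+}$ is $\Lambda/Y$, so for any spectrum $F$, Lemma~\ref{l:total} gives an equivalence
\begin{equation}\label{e.skeleton}
  \Sigma^n\holim_{\sigma\in\Delta}\,F\wedge A_{\sigma+}\simeq F\wedge(\Lambda/Y),
\end{equation}
and likewise with tildes.  If $\Delta'$ subdivides $\Delta$, then $(\Lambda,Y)$ is contained in the skeleton $(\Lambda',Y')$ of $\Delta'$.  Since \eqref{e.total} is glued cone by cone, and each cone of $\Delta$ is a union of cones of $\Delta'$, the equivalence \eqref{e.skeleton} carries the map of homotopy limits to the map induced by this inclusion.

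\begin{proposition}\label{p:skeleton}
For a complete $n$-dimensional toric variety $X$, there are isomorphisms
\[
  \Hom(K_\circ(X),\ZZ)\cong H_n(\Lambda,Y)\quad\text{and}\quad \PExp(\Delta)\cong H_n(\tilde\Lambda,\tilde Y)
\]
that identify the images of $K^\circ(X)$ and $K_T^\circ(X)$ with the subgroups of liftable classes.
\end{proposition}

\begin{proof}
Lemma~\ref{l:retract} and \eqref{e.skeleton} give maps
\[
  h_X\colon K^\circ(X)\to H_n(\Lambda,Y)\quad\text{and}\quad \tilde h_X\colon K_T^\circ(X)\to H_n(\tilde\Lambda,\tilde Y),
\]
whose images are exactly the liftable classes.  Taking $F=H\ZZ$ in the equivariant form of \eqref{e.skeleton}, we find $H_n(\tilde\Lambda,\tilde Y)=\varprojlim\ZZ[M_\sigma]=\PExp(\Delta)$, and $\tilde h_X$ is restriction to the orbits.  This proves the equivariant statement.

For the other, choose a toric resolution $\pi\colon X'\to X$, with skeleton $(\Lambda',Y')$.  The spectrum $\KK(X')\simeq\Sigma^{-n}\KK(k)\wedge(\Lambda'/Y')$ is connective.  The first nonzero homotopy group of $\KK(k)\wedge(\Lambda'/Y')$ is the first nonzero homology group of $(\Lambda',Y')$, so this homology vanishes below degree $n$, and $h_{X'}$ is an isomorphism.  Using \cite[Theorems~1.2 and 1.3]{ap}, we identify the three lattices
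\[
  H_n(\Lambda',Y')=K^\circ(X')=\Hom(K_\circ(X'),\ZZ).
\]
The quotient of $\Lambda'/Y'$ by $\Lambda/Y$ has dimension at most $n$, so $H_n(\Lambda,Y)$ is a saturated sublattice.  So is $\Hom(K_\circ(X),\ZZ)$, because $\pi$ is an envelope and hence $\pi_*\colon K_\circ(X')\to K_\circ(X)$ is surjective.  Under these inclusions, both $h_X$ and the map given by the Euler pairing become $\pi^*\colon K^\circ(X)\to K^\circ(X')$, the first by naturality and the second by the projection formula.  The image of $h_X$ has finite index in $H_n(\Lambda,Y)$, so
\[
  H_n(\Lambda,Y)\subseteq\Hom(K_\circ(X),\ZZ).
\]

It remains to compare ranks.  Filtering $\Lambda/Y$ by the dimension of the cones gives a spectral sequence
\begin{equation}\label{e.ss}
  E^1_{i,j}=\bigoplus_{\dim\sigma=i}\textstyle\bigwedge^jM(\sigma)\ \Rightarrow\ H_{i+j}(\Lambda,Y).
\end{equation}
As in \cite{totaro}, it degenerates rationally at $E^2$, since doubling on the tori $A_\sigma$ acts on $E^1_{i,j}$ by $2^j$.  The terms with $i+j>n$ vanish.  If $\tau$ is a facet of an $i$-dimensional cone $\sigma$, then $\bigwedge^{n-i}M(\tau)$ is dual to $M(\tau)$, and with compatible orientations $d^1$ takes the generator of $\bigwedge^{n-i}M(\sigma)$ to the primitive generator of $\sigma$ modulo $\tau$.  Thus $E^2_{i,n-i}$ is the group of Minkowski weights on the $i$-dimensional cones, which is $\Hom(\CH_{n-i}(X),\ZZ)$ by \cite{fs}.  So $H_n(\Lambda,Y)$ has the same rank as the Chow group $\CH_*(X)$.  This is at least the rank of $K_\circ(X)$, because $\CH_*(X)$ surjects onto the associated graded group of $K_\circ(X)$ \cite[Example~15.1.5]{it}.  The two saturated sublattices are therefore equal.
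\end{proof}

\section{Integrality and the upper bound}\label{s:upper}

Over an algebraically closed field, liftability can be tested with the Chern character.

\begin{proposition}\label{p:criterion}
Let $W$ be a finite pointed CW complex of dimension at most $n$, and let $z\in\tilde H_n(W)$.  If $z$ is liftable, then $\langle\ch(\xi),z\rangle\in\ZZ[1/p]$ for all $\xi\in\tilde{KU}{}^n(W)$.  The converse holds when $k$ is algebraically closed.
\end{proposition}

\begin{proof}
We may assume $k$ is algebraically closed.  The quotient of $\tilde H_n(W)$ by the liftable classes is a finite subgroup of $\pi_{n-1}(\tau_{\geq1}\KK(k)\wedge W)$, so its order is prime to $p$, by \S\ref{ss:suslin}.  It is therefore enough to show, for each prime $\ell\neq p$, that $z$ lifts to $\pi_n(\KK(k)\wedge W)_{(\ell)}$ if and only if all of the numbers $\langle\ch(\xi),z\rangle$ lie in $\ZZ_{(\ell)}$.

Regard $z$ as an element of $\pi^s_n(W)\otimes\QQ$, and let $z'$ be its image in $\tilde{KU}_n(W)\otimes\QQ_\ell$ under the unit map.  The Chern character is compatible with maps from spheres, so \eqref{e.uct} takes $z'$ to the functional $\xi\mapsto\langle\ch(\xi),z\rangle$.  Hence the integrality condition says exactly that $z'$ is in the image of $\tilde{KU}_n(W)\otimes\ZZ_\ell$.

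Since $\dim W\leq n$, we have $\tilde{ku}_n(W)=\tilde{KU}_n(W)$.  The spectrum $\KK(k)_{(\ell)}$ is the homotopy fiber product of its $\ell$-completion and its rationalization over the rationalized completion.  By Suslin's theorems, this gives an exact sequence
\begin{multline*}
 \pi_n(\KK(k)\wedge W)_{(\ell)}\to\big(\tilde{KU}_n(W)\otimes\ZZ_\ell\big)\oplus\bigoplus_{i\geq0}\tilde H_{n-i}(W;\QQ)\otimes\pi_i\KK(k)\\
 \to \tilde{KU}_n(W)\otimes\QQ_\ell .
\end{multline*}
For $i>0$, the map $\pi_i\KK(k)\to\pi_i ku^\wedge_\ell$ is zero, because its source is divisible and its target is $\ZZ_\ell$ or $0$.  So the second arrow kills the summands with $i>0$.  On the summand with $i=0$, it takes $z$ to $-z'$.  As $\tilde H_n(W)$ is torsion free, it follows that $z$ lifts if and only if $z'$ comes from $\tilde{KU}_n(W)\otimes\ZZ_\ell$.
\end{proof}

Theorem~\ref{t:image} follows at once from Propositions~\ref{p:skeleton} and \ref{p:criterion}.  Applying Lemma~\ref{l:denominator} directly to $\Lambda/Y$ would give the bound $\lfloor n/2\rfloor!$.  To obtain the optimal one, we pass to $Y$.

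\begin{proof}[Proof of Theorem~\ref{t:upper}]
Let $z\in H_n(\Lambda,Y)$ and $\xi\in KU^n(\Lambda,Y)$.  By Theorem~\ref{t:image}, it suffices to show that $\lfloor (n-1)/2\rfloor!\,\langle\ch(\xi),z\rangle$ is an integer.

The Chern character identifies $KU^*(\Lambda)=KU^*(A_0)$ with $H^*(A_0)=\bigwedge^*N$.  Let $\omega\in\bigwedge^*N$ be the image of $\xi$.  For each ray $\rho$ of $\Delta$, with generator $v_\rho$, the inclusion of $A_\rho$ in $\Lambda$ factors up to homotopy through $Y$.  So $\omega$ restricts to zero on $A_\rho$, which means that $v_\rho\wedge\omega=0$.  The rays span $N_\RR$, and hence $\omega\in\bigwedge^nN$.

Choose an open $n$-ball in $A_0$ that is disjoint from all of the tori $A_\rho$.  It is open in $\Lambda$, and collapsing its complement gives a map $\Lambda/Y\to S^n$ that has degree one on $A_0$.  Classes pulled back along this map have integral Chern character, and after subtracting one of them from $\xi$ we may assume $\omega=0$.  Then $\xi$ is the coboundary of a class $\eta\in KU^{n-1}(Y)$, and
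\[
  \langle\ch(\xi),z\rangle=\pm\langle\ch(\eta),\partial z\rangle .
\]
Now apply Lemma~\ref{l:denominator}, with $d=n-1$.
\end{proof}

In the equivariant case there is no torus to account for, and completeness is not needed.

\begin{lemma}\label{l:any-fan}
Let $k$ be any field, and let $e$ be an integer such that $e\cdot\tilde H_{n-1}(W)$ consists of liftable classes for every finite pointed complex $W$ of dimension at most $n-1$.  Then $e$ annihilates $C_T(X)$ for every $n$-dimensional toric variety $X$.
\end{lemma}

\begin{proof}
The fan $\Delta$ of $X$ is contained in a complete fan \cite{sumihiro}.  Perform a stellar subdivision at each cone not in $\Delta$, in order of decreasing dimension.  The result is a complete fan $\Delta^*\supseteq\Delta$ in which each cone $\sigma$ has a largest face $\sigma_0$ belonging to $\Delta$.  Define $(\Lambda^*,Y^*)$ in the same way as the skeleton of $\Delta^*$, using the spaces $\tilde A_{\sigma_0}$ in place of $A_\sigma$.  Then $\Lambda^*$ is contractible, so Lemma~\ref{l:total} gives
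\[
  \pi_0\holim_{\sigma\in\Delta^*}\,F\wedge\tilde A_{\sigma_0+}\cong\pi_{n-1}(F\wedge Y^*),
\]
naturally in the spectrum $F$.

An element $f=(f_\tau)$ of $\PExp(\Delta)$ gives a compatible family $(f_{\sigma_0})$ indexed by $\Delta^*$, and hence a class in $\tilde H_{n-1}(Y^*)$.  This class comes from a finite subcomplex of dimension at most $n-1$, so $e$ times it is liftable.  Restricting a lift from $\Delta^*$ to $\Delta$, and applying the section in Lemma~\ref{l:retract}, we obtain an element of $K_T^\circ(X)$ that maps to $ef$.
\end{proof}

When $k$ is algebraically closed, $e=e_n$ satisfies the hypothesis, by Lemma~\ref{l:denominator} and Proposition~\ref{p:criterion}.  This proves the first statement of Theorem~\ref{t:equivariant}.

\begin{remark}
Every homology class of degree at most three is represented by a closed oriented manifold \cite{thom}, and such a manifold is stably parallelizable.  These classes are therefore liftable over every field.  So $C(X)=0$ for $n\leq3$, and $C_T(X)=0$ for $n\leq4$, with no hypothesis on $k$.
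\end{remark}

\begin{remark}
Suppose $X$ is complete and simplicial of dimension $n=2m+1\geq3$, over an algebraically closed field.  The $E^2$ page of \eqref{e.ss} is then rationally concentrated in total degree $n$ \cite[Theorem~3.11]{oda}.  In the proof of Theorem~\ref{t:upper}, the classes $c_i(\eta)$ with $i<m$ therefore extend rationally over $\Lambda$, and their products vanish on $\partial z$.  Only the term $\pm c_m/(m-1)!$ of $\ch_m$ contributes, so $(m-1)!$ annihilates $C(X)$.  In particular, $C(X)=0$ for simplicial fivefolds.  The varieties constructed below are not simplicial, and we do not know the optimal exponent among simplicial varieties.
\end{remark}

\section{Fans from triangulations}\label{s:lower}

We now show that the denominators allowed by Lemma~\ref{l:denominator} actually occur.

\begin{proposition}\label{p:construction}
Let $Z$ be a compact polyhedron of dimension $d\geq1$.  There is a projective fan of dimension $d+1$, together with a map $\iota\colon Z\to\tilde Y$, such that pullback along the composite $Z\to\tilde Y\to Y$ is a surjection $H^2(Y)\to H^2(Z)$.
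\end{proposition}

\noindent The fan comes from an arrangement with one hyperplane for each edge of a triangulation of $Z$.  We place these hyperplanes so that the edges passing through any cell generate the full lattice of integral normal vectors to that cell.  This is what makes the construction work with integer coefficients.

\subsection{The triangulation}
Choose a finite open cover of $Z$ whose \v Cech cohomology is $H^*(Z)$, and then a triangulation so fine that, for each vertex $v$, some member of the cover contains all simplices having a vertex within $d$ edges of $v$.  Fix such a member for each $v$.  Any class in $H^2(Z)$ is represented by an alternating \v Cech cocycle, and hence by a simplicial cocycle $x$ with the following property.
\begin{itemize}
\item[($*$)] The integers $x(v,v',v'')$ are defined and alternating, and satisfy the cocycle identity, on the vertex set of each connected subgraph with at most $d+1$ vertices.
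\end{itemize}
We take the triangulation to be a barycentric subdivision.  Each vertex $v$ then has a \define{color} $c(v)\in\{0,\ldots,d\}$, and adjacent vertices have different colors.

\subsection{The fan}
Let $y_1,\ldots,y_d$ be the coordinates on $\RR^d$, and set $y_0=0$.  Assign distinct powers of two $a_v\in\ZZ$ to the vertices, and consider the affine functions
\[
  \lambda_v=y_{c(v)}+a_v .
\]
For each simplex $\nu$, the vertices have distinct colors, so the affine subspace $F_\nu$ on which the functions $\lambda_v$, $v\in\nu$, all agree is nonempty.

Enlarge the $1$-skeleton of $Z$ to a graph $G$ by adding $2d$ isolated edges: for each $i\geq1$, add two edges whose endpoints have colors $0$ and $i$.  Assign new, distinct powers of two to their endpoints so that the equations $\lambda_v=\lambda_w$ for these two edges read $y_i=b_i^-$ and $y_i=b_i^+$, with $b_i^-\ll0\ll b_i^+$.  The box $Q=\prod[b_i^-,b_i^+]$ then meets every $F_\nu$.  We extend cocycles by zero over the new edges, so that ($*$) holds for $G$.

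The hyperplanes $\lambda_v=\lambda_w$, for the edges $vw$ of $G$, include the walls of $Q$, and they cut $Q$ into convex cells.  Let $N=\ZZ^d\oplus\ZZ$ and $P=Q\times[-1,1]$.  The boundary of $P$ is subdivided into the cells $\kappa\times\{\pm1\}$, for $\kappa$ a cell of $Q$, and $\kappa\times[-1,1]$, for $\kappa$ a cell of $\partial Q$.  Let $\Delta$ be the fan over this subdivision.

The fan $\Delta$ is projective.  Indeed, consider the positively homogeneous function that equals $\sum_{vw}|\lambda_v-\lambda_w|$ on $\partial P$.  On the cone over each facet of $P$ it is convex, and its domains of linearity are the cones of $\Delta$.  Adding a large multiple of the gauge function of $P$ gives a strictly convex support function.

\subsection{The lattices}
For a nonzero cone $\sigma\in\Delta$, let $\kappa(\sigma)$ be the cell of $Q$ onto which $\sigma\cap\partial P$ projects.  Let $G_\sigma$ be the subgraph of $G$ consisting of all vertices and those edges whose hyperplanes contain $\kappa(\sigma)$.  In the free abelian group on the vertices, let $B_\sigma$ be the subgroup generated by the differences $w-v$, for the edges $vw$ of $G_\sigma$.  If $\tau$ is a nonzero face of $\sigma$, then $G_\sigma\subseteq G_\tau$ and $B_\sigma\subseteq B_\tau$.

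\begin{lemma}\label{l:forest}
The homomorphism $v\mapsto y_{c(v)}$ maps $B_\sigma$ isomorphically onto the lattice of integral linear forms on $\RR^d$ that are constant on $\kappa(\sigma)$.  Each component of $G_\sigma$ has at most $d+1$ vertices.
\end{lemma}

\begin{proof}
Choose a spanning forest of $G_\sigma$.  Its edges give a basis for $B_\sigma$.  Form a multigraph on the set of colors, with one edge $c(v)c(w)$ for each edge $vw$ of the forest.  We claim that this multigraph has no cycles.

Otherwise, there are distinct edges $v_1w_1,\ldots,v_sw_s$ of the forest, with $s\geq2$, such that $c(w_j)=c(v_{j+1})$ for all $j$ modulo $s$, and these $s$ colors are distinct.  Adding the equations $\lambda_{v_j}=\lambda_{w_j}$ at a point of $\kappa(\sigma)$ gives $\sum a_{v_j}=\sum a_{w_j}$.  Each side is a sum of distinct powers of two, so $\{v_j\}=\{w_j\}$, and comparing colors gives $w_j=v_{j+1}$.  This is impossible for distinct edges of a forest.

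So the multigraph is a forest on $\{0,\ldots,d\}$.  It has at most $d$ edges, which proves the second statement.  It also extends to a spanning tree, so the corresponding forms $y_{c(w)}-y_{c(v)}$ are part of a basis for the lattice of all integral linear forms.  Thus $B_\sigma$ maps isomorphically onto a saturated sublattice.  This sublattice spans the space of forms that are constant on $\kappa(\sigma)$, because the affine span of a cell of an arrangement is the intersection of the hyperplanes containing it.
\end{proof}

If $u\in M(\sigma)$, then the restriction of $u$ to $\RR^d\times\{0\}$ is constant on $\kappa(\sigma)$.  The lemma therefore gives homomorphisms
\[
  \phi_\sigma\colon M(\sigma)\to B_\sigma,
\]
compatible with passing to nonzero faces.

\subsection{The circle bundles}
Fix a cocycle $x$ satisfying ($*$).  Let $\hat B_\sigma$ be the abelian group generated by an element $\omega$ and by symbols $[v,w]$, for $v$ and $w$ in the same component of $G_\sigma$, subject to the relations
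\begin{equation}\label{e.relation}
  [v,v']+[v',w]-[v,w]=x(v,v',w)\,\omega .
\end{equation}
These make sense by Lemma~\ref{l:forest}.  Choose a vertex $o$ in each component.  The relations with $v=o$ say that $[o,o]=0$ and express the remaining symbols in terms of $\omega$ and the symbols $[o,w]$.  The other relations follow from these by the cocycle identity.  Hence $\hat B_\sigma$ is free on $\omega$ and the symbols $[o,w]$ with $w\neq o$, and the map $[v,w]\mapsto w-v$ gives an exact sequence
\[
  0\to\ZZ\omega\to\hat B_\sigma\to B_\sigma\to0 .
\]

Tensoring with $\RR/\ZZ$ gives a principal circle bundle over $B_\sigma\otimes\RR/\ZZ$.  Pull it back along $\phi_\sigma$ to $A_\sigma=M(\sigma)\otimes\RR/\ZZ$.  The exact sequences are functorial in $\sigma$, so the resulting bundles on the pieces $(\sigma\cap\partial P)\times A_\sigma$ glue to a principal circle bundle $\shfL_x$ on $Y$.

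\begin{proof}[Proof of Proposition~\ref{p:construction}]
Consider the polyhedron
\[
  Z'=\bigcup_\nu\,(F_\nu\cap Q)\times\nu\ \subseteq\ Q\times Z .
\]
Under the projection $Z'\to Z$, the preimage of a closed simplex $\nu$ retracts linearly onto $\{y\}\times\nu$, for any $y\in F_\nu\cap Q$.  These preimages are thus contractible, so the projection is a homotopy equivalence, by induction on the simplices.  We may therefore replace $Z$ by $Z'$.

Let $u_v\in M$ be the linear form whose value at $(y,1)$ is $\lambda_v(y)$.  Writing points of $Z$ in barycentric coordinates, define
\[
  \iota\Big(y,\sum t_ww\Big)=\Big((y,1),\sum t_wu_w\Big).
\]
Let $\sigma$ be the smallest cone containing $(y,1)$; it is the cone over $\kappa\times\{1\}$, where $\kappa$ is the smallest cell containing $y$.  If $v\neq w$ and $t_v$ and $t_w$ are positive, then $y$ lies on the hyperplane $\lambda_v=\lambda_w$, and hence so does $\kappa$.  So $vw$ is an edge of $G_\sigma$, the form $u_w-u_v$ lies in $M(\sigma)$, and $\phi_\sigma(u_w-u_v)=w-v$.  In particular, $\sum t_wu_w\in u_v+\sigma^\perp$, so $\iota$ maps $Z'$ into $\tilde Y$.

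The image of $\sum t_wu_w$ in $B_\sigma\otimes\RR/\ZZ$ is $\sum t_w(w-v)$.  Over the open set where $t_v>0$, the pullback of $\shfL_x$ to $Z'$ therefore has the section $s_v=\sum_w t_w[v,w]$.  By \eqref{e.relation}, and since $[v,v']$ is a lattice element,
\[
  s_{v'}-s_v=f_{vv'}\,\omega,\qquad\text{where}\qquad f_{vv'}=\sum_wt_w\,x(v,v',w).
\]
By the cocycle identity, the real-valued functions $f_{vv'}$ satisfy
\[
  f_{v'v''}-f_{vv''}+f_{vv'}=x(v,v',v'').
\]
So the first Chern class of the pullback of $\shfL_x$ is the class of $x$, up to sign.  Every class in $H^2(Z)$ is represented by such a cocycle, and the proposition follows.
\end{proof}

\subsection{The lower bound}
We first note that $C(X)$ and $C_T(X)$ are direct summands of the corresponding groups for $X\times\PP^1$.  Indeed, these cokernels are contravariant for toric morphisms, and the projection $X\times\PP^1\to X$ has a toric section.

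\begin{proof}[Proof of Theorems~\ref{t:lower} and \ref{t:equivariant}]
The upper bound in Theorem~\ref{t:equivariant} was proved in Section~\ref{s:upper}.  Since $e_{2m+2}=e_{2m+1}$ and $e_1=1$, we may assume $n=2m+1$ with $m\geq1$.

Apply Proposition~\ref{p:construction} to the disjoint union of $r$ copies $Z_1,\ldots,Z_r$ of $\CC\PP^m$, and let $X$ be the resulting projective toric variety.  There are complex line bundles $\shfL_1,\ldots,\shfL_r$ on $Y$ such that $c_1(\shfL_j)$ pulls back to the hyperplane class on $Z_j$, and to zero on the other components.  Regard $[\shfL_j]$ as an element of $KU^{2m}(Y)$, and let $\xi_j\in KU^n(\Lambda,Y)$ be its coboundary.  For $z\in H_n(\Lambda,Y)$, set
\[
  \mu_j(z)=\langle c_1(\shfL_j)^m,\partial z\rangle\in\ZZ,
  \qquad\text{so that}\qquad
  \langle\ch(\xi_j),z\rangle=\pm\frac{\mu_j(z)}{m!}.
\]
By Proposition~\ref{p:criterion}, $\mu_j(z)$ is divisible by $e_n$ whenever $z$ is liftable.  By Proposition~\ref{p:skeleton}, the covering map and $(\mu_1,\ldots,\mu_r)$ therefore induce homomorphisms
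\[
  C_T(X)\to C(X)\to(\ZZ/e_n)^r .
\]
Since $\tilde\Lambda$ is contractible, $\iota_*[Z_i]$ is the boundary of a class in $H_n(\tilde\Lambda,\tilde Y)$.  The image $z_i$ of this class in $H_n(\Lambda,Y)$ satisfies $\mu_j(z_i)=\delta_{ij}$, so the composite is surjective.
\end{proof}

\appendix

\section{Lifting over an arbitrary field}\label{s:fields}

Here we prove Theorem~\ref{t:fields}.  Over a general field, a lift to topological $K$-homology is not enough; we need one that is fixed by an Adams operation.

Fix a prime $\ell$, and set $R=\ZZ_{(\ell)}$ and $D=\QQ/R$.  If $\ell$ is odd, let $\varepsilon=1$ and let $g$ be a positive integer generating $(\ZZ/\ell^2)^\times$.  If $\ell=2$, let $\varepsilon=2$ and $g=3$.  Fix also a positive integer $q=a\ell^r$, with $a$ prime to $\ell$.  Then
\[
  \theta=\psi^g-g^q
\]
is a stable operation on $KU^*(-;R)$ and on $KU^*(-;D)$.

We use Witt coordinates on the cohomology of $BU$, as in \cite{husemoller}.  Let $s_j=j!\ch_j$ be the $j$th power sum of the Chern roots.  There are integral classes $w_0,\ldots,w_r$, determined by
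\begin{equation}\label{e.ghost}
  s_{a\ell^j}=\sum_{i=0}^j\ell^i\,w_i^{\ell^{j-i}}\qquad(0\leq j\leq r).
\end{equation}
Since the $s_j$ are additive and $H^*(BU\times BU;R)$ is torsion free, the vector $w=(w_0,\ldots,w_r)$ takes sums of $K$-theory classes to sums of Witt vectors.

\begin{lemma}\label{l:witt}
Let $y_i=\theta^*w_i\in H^*(BU;R)$.  Then $\varepsilon y_r$ lies in the ideal $(y_0^2,\ldots,y_{r-1}^2)$.
\end{lemma}

\begin{proof}
The class $\theta^*s_{a\ell^j}=(g^{a\ell^j}-g^{a\ell^r})s_{a\ell^j}$ is divisible by $\ell^{j+1}$.  As $i+\ell^{j-i}\geq j+1$, induction on $j$ using \eqref{e.ghost} shows that each $y_j$ is divisible by $\ell$.  Since $\theta^*s_q=0$, we have
\[
  y_r=-\sum_{j=1}^r\ell^{\,\ell^j-2-j}\,(y_{r-j}/\ell)^{\ell^j-2}\,y_{r-j}^2 .
\]
The exponent $\ell^j-2-j$ is nonnegative, except that it is $-1$ when $\ell=2$ and $j=1$.
\end{proof}

In the next two statements, $(L,Y)$ is a finite CW pair with $Y$ nonempty, $\dim Y<2q$, and $\dim L\leq2q$.  We assume that $L$ is contractible or homotopy equivalent to a wedge of spheres of positive dimensions, and we fix $z\in H_{2q}(L,Y)$.  The cells of top dimension give edge maps
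\[
  i\colon H^{2q}(L,Y;D)\to KU^0(L,Y;D),\qquad i\colon H^{2q-1}(Y;D)\to KU^{-1}(Y;D),
\]
and we choose signs so that these commute with the coboundary $\delta$.

\begin{lemma}\label{l:secondary}
If $i(\alpha)=\theta\xi$ for some $\alpha\in H^{2q}(L,Y;D)$ and $\xi\in KU^0(L,Y;D)$, then $\varepsilon\,(q-1)!\,\langle\alpha,z\rangle=0$.
\end{lemma}

\begin{proof}
{\bf First step: a space between $Y$ and $L$.}  Represent $\xi$ by a map from $L$ to the space representing $KU^0(-;D)$, taking $Y$ to the base point, and let $V$ be its homotopy fiber.  The inclusion factors as $Y\to V\to L$, and $\xi$ is the pullback of a class $\xi'\in KU^0(L,V;D)$.  The fiber $\Omega$ of $V\to L$ represents $KU^{-1}(-;D)$.  It is a connected $H$-space with torsion homotopy groups, so $V\to L$ is an isomorphism on rational homology.  In particular, the image of $\partial z$ in $H_{2q-1}(V)$ is torsion.

The operation $\theta$ respects the decomposition of $\tilde{KU}{}^0(L;D)$ by spheres, and it kills the summands coming from spheres of dimension $2q$.  So the equation $i(\alpha)=\theta\xi$ forces $\alpha|_L=0$ and $\theta\xi|_L=0$.  Write $\alpha=\delta\alpha'$ and $\theta\xi'=\delta\eta$, with $\alpha'\in H^{2q-1}(Y;D)$ and $\eta\in KU^{-1}(V;D)$.  After changing $\eta$ by a class from $L$, we may assume
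\[
  \eta|_Y=i(\alpha').
\]

{\bf Second step: a relation on $V$.}  Let $\beta$ denote the Bockstein maps for $0\to R\to\QQ\to D\to0$.  The restriction of $\beta\xi'$ to $L$ is torsion, hence zero, so $\beta\xi'$ is the coboundary of a class on $V$.  Applying $\theta$, we obtain an equation
\[
  \theta\zeta=\beta\eta+\gamma
\]
in $KU^0(V;R)$, where $\gamma$ comes from $L$, and we may take $\zeta$ and $\gamma$ to have rank zero.  The class $s_q$ vanishes rationally on $\theta\zeta$ and on $\beta\eta$, so $s_q(\gamma)=0$ in the torsion free group $H^{2q}(L;R)$.  Products of classes of positive degree vanish on $L$.  Hence $w_j(\gamma)^2=0$ for all $j$, and $w_r(\gamma)=0$ by \eqref{e.ghost}.

Let $I\subseteq H^{\mathrm{even}}(V;R)$ be the ideal generated by the classes $w_j(\beta\eta)$ with $j<r$.  By additivity of $w$, modulo $I$ we have $w_j(\theta\zeta)\equiv w_j(\gamma)$ for $j<r$, and $w_r(\theta\zeta)\equiv w_r(\beta\eta)$.  Lemma~\ref{l:witt} now shows that
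\begin{equation}\label{e.ideal}
  \varepsilon\,w_r(\beta\eta)=\sum_{j<r}b_j\,w_j(\beta\eta)
\end{equation}
for some homogeneous $b_j\in H^{\mathrm{even}}(V;R)$.

{\bf Third step: secondary classes.}  The space $\Omega$ is the homotopy fiber of $BU_{(\ell)}\to BU_\QQ$.  Passing to homotopy fibers, $w_j$ and its rationalization induce a class $\hat w_j\in H^{2a\ell^j-1}(\Omega;D)$, with $\beta\hat w_j(\eta)=w_j(\beta\eta)$.  (These are analogues of the classes of Cheeger and Simons \cite{cs}.)  By \eqref{e.ideal}, the class
\[
  \varepsilon\,\hat w_r(\eta)-\sum_{j<r}b_j\,\hat w_j(\eta)\ \in\ H^{2q-1}(V;D)
\]
has zero Bockstein.  It is therefore the reduction of a rational class, and it vanishes on the image of $\partial z$.

On the other hand, $\eta|_Y=i(\alpha')$ is pulled back from a wedge of $(2q-1)$-spheres.  So $\hat w_j(\eta)|_Y=0$ for $j<r$.  By \eqref{e.ghost}, the value of $w_r$ on a generator of $\pi_{2q}BU$ is $\pm q!/\ell^r$, so $\hat w_r(\eta)|_Y=\pm a\,(q-1)!\,\alpha'$.  We conclude that $\varepsilon a\,(q-1)!\,\langle\alpha',\partial z\rangle=0$.  The lemma follows, since $a$ acts invertibly on $D$.
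\end{proof}

\begin{proposition}\label{p:fields}
Over any field $k$, the class $4e_{2q}\,z$ is liftable.
\end{proposition}

\begin{proof}
We may check this one prime at a time.  If $p>1$, there is no obstruction at $p$, because the higher $K$-groups of $\FF_p$ are finite of order prime to $p$ \cite[\S IV.1]{weibel}.  So let $\ell\neq p$.

The Kronecker pairing identifies $KU_{2q}(L,Y)\otimes\ZZ_\ell$ with the group of homomorphisms $KU^{2q}(L,Y;D)\to D$, as one sees by induction on cells.  Under Bott periodicity, the elements fixed by $\psi^g$ correspond to the homomorphisms $KU^0(L,Y;D)\to D$ that vanish on the image of $\theta$.  By Lemma~\ref{l:secondary} and the injectivity of $D$, there is such a homomorphism whose composite with $i$ is evaluation on $\varepsilon(q-1)!\,z$.  Let $J$ be the fiber of $\psi^g-1$ on $KU^\wedge_\ell$.  The fixed element comes from $J_{2q}(L,Y)$ and hence, since $\dim L\leq2q$, from the connective cover $\tau_{\geq0}J$.  Thus $\varepsilon(q-1)!\,z$ lifts along the truncation map $\tau_{\geq0}J\to H\ZZ_\ell$.

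For odd $\ell$, the spectrum $J$ is the $K(1)$-local sphere.  For $\ell=2$, the $K(1)$-local sphere is the fiber of $\psi^3-1$ on $KO^\wedge_2$ \cite[\S4]{bousfield}, and realification gives a map to it from $J$, which has degree two on $\pi_0$ modulo torsion.  The Quillen-Lichtenbaum theorem for $\ZZ[1/\ell]$ says that $\KK(\ZZ[1/\ell])^\wedge_\ell$ is the connective cover of its $K(1)$-localization; see \cite{rw}, \cite[Chapter~VI]{weibel}, and \cite[\S2.2]{cl}.  The unit of this localization therefore gives a map
\[
  \tau_{\geq0}J\to\KK(\ZZ[1/\ell])^\wedge_\ell
\]
of degree $\varepsilon$ on $\pi_0=\ZZ_\ell$.  So $\varepsilon^2(q-1)!\,z$ lifts to $\KK(\ZZ[1/\ell])^\wedge_\ell$.  The $K$-groups of $\ZZ[1/\ell]$ are finitely generated, by Quillen's theorem, and $\ZZ_\ell$ is faithfully flat over $R$, so this class also lifts to $\KK(\ZZ[1/\ell])_{(\ell)}$.  Finally, this spectrum maps to $\KK(k)_{(\ell)}$.
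\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fields}]
Replacing $X$ by $X\times\PP^1$ if necessary, we may assume $n=2q$.  Applying Proposition~\ref{p:fields} with $L$ the cone on a finite complex of dimension at most $n-1$, we see that $e=4e_n$ satisfies the hypothesis of Lemma~\ref{l:any-fan}.  So it annihilates $C_T(X)$.

Now let $X$ be complete, with skeleton $(\Lambda,Y)$.  Choose a ray $\rho$, and consider the torus $A=(\rho\cap\partial P)\times A_\rho$ in $Y$.  Since $\Lambda\simeq A_0\cong S^1\times A_\rho$, the quotient $\Lambda/A$ is homotopy equivalent to $\Sigma A_{\rho+}$, which is a wedge of spheres.  Apply Proposition~\ref{p:fields} to the pair $(\Lambda/A,Y/A)$, and conclude by Proposition~\ref{p:skeleton}.
\end{proof}

\end{document}
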